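\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\begin{document}

\title[Weighted approximation by Cauchy integrals]{An elementary proof of
weighted-$L^2$ polynomial approximation on Carath\'eodory domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biard, Forn\ae ss and Wu proved that polynomials are dense in
$H^2(\Omega,e^{-\varphi})$ when $\Omega$ is a bounded Carath\'eodory domain
and $\varphi$ is subharmonic near $\overline{\Omega}$. We give a short proof
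which needs neither $L^2$ existence theorems for $\bar\partial$ nor the
Riemann mapping theorem. The $\bar\partial$-equation is solved by an explicit
Cauchy integral, and the weight is handled by Jensen's inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For an open set $\Omega\subset\C$ and a measurable weight
$w:\Omega\to(0,+\infty]$, let $H^2(\Omega,w)$ consist of the holomorphic
functions $f$ on $\Omega$ with
$$
\|f\|_w^2:=\int_\Omega |f|^2w\,d\lambda<+\infty .
$$
Here $\lambda$ is area measure. We write $D(x,r)$ for the open disc with center
$x$ and radius $r$. Subharmonic functions are not identically $-\infty$. To say
that a class of functions is dense in $H^2(\Omega,w)$ means that its members of
finite norm form a dense subset.

A bounded simply connected domain $\Omega$ is a Carath\'eodory domain if
$\partial\Omega=\partial U$ for some unbounded domain $U$. The name is extended
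to an unbounded domain when an inversion $z\mapsto 1/(z-z^0)$, with $z^0$
outside its closure, turns it into a bounded Carath\'eodory domain. Jordan
domains are the basic examples, but in general $\overline\Omega$ may separate
the plane.

For $w\equiv1$, the density of polynomials is due to Carleman on Jordan domains
and to Farrell and Markushevich on Carath\'eodory domains (see
\cite[Chapter 4]{CF}). Sinanjan \cite{Sinanjan} treated Carath\'eodory compact
sets, and Hedberg \cite{Hedberg65,Hedberg68} obtained weighted theorems.
Biard, Forn\ae ss and Wu \cite{BFW} proved density for $w=e^{-\varphi}$, where
$\varphi$ is any subharmonic function near $\overline\Omega$. They approximate
$\Omega$ from outside by simply connected domains, build cut-off functions from
the Riemann maps of these domains, control them by a convergence theorem for
conformal maps, and apply the Donnelly--Fefferman estimate \cite{DF}. Their
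theorem is applied in \cite{BFW2}, and their method is carried to several
variables in \cite{CFW}. As the statement concerns only one variable, one may
ask

\begin{question}
Can the theorem of Biard, Forn\ae ss and Wu be obtained directly from the
Cauchy integral?
\end{question}

It can. After division by a polynomial, all that matters about the weight is
the following form of Muckenhoupt's condition \cite{Muckenhoupt}.

\begin{definition}
An integrable weight $w$ on $\Omega$ satisfies \textsl{condition $(A_1)$} if
there is a constant $A$ such that
\begin{equation}\label{eq:A1}
\int_{\Omega\cap D(\zeta,s)}w\,d\lambda\le A\,\pi s^2\,w(\zeta)
\qquad\text{for all }\zeta\in\Omega,\ s>0 .
\end{equation}
\end{definition}

The approximation step is

\begin{proposition}\label{prop:main}
Let $\Omega\subset\C$ be a bounded open set, and let $U$ be a finite union of
domains with $U\cap\Omega=\emptyset$ and $\partial\Omega\subset\overline U$.
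If $w$ satisfies condition $(A_1)$ on $\Omega$, then the functions holomorphic
in a neighborhood of $\C\setminus U$ are dense in $H^2(\Omega,w)$.
\end{proposition}

From it we recover the main theorem of \cite{BFW}, with no restriction on the
singularities of $\varphi$.

\begin{theorem}[{\cite[Theorem 1.3]{BFW}}]\label{th:main}
If $\Omega$ is a bounded Carath\'eodory domain and $\varphi$ is subharmonic in
a neighborhood of $\overline\Omega$, then polynomials are dense in
$H^2(\Omega,e^{-\varphi})$.
\end{theorem}

Its multiply connected companion follows in the same way.

\begin{corollary}[{\cite[Proposition 1.2]{BFW}}]\label{cor:multi}
Suppose that the domain $\Omega$ is the intersection of a bounded
Carath\'eodory domain $\Omega_0$ and unbounded Carath\'eodory domains
$\Omega_1,\dots,\Omega_N$, and that $\varphi$ is subharmonic near
$\overline\Omega$. Then the functions holomorphic near $\overline\Omega$ are
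dense in $H^2(\Omega,e^{-\varphi})$.
\end{corollary}

From \cite{BFW} we keep the division by a polynomial and the general plan: cut
off near the boundary, correct by solving a $\bar\partial$-equation, and apply
Runge's theorem. Our correction rests on Mergelyan's idea of modifying the
Cauchy kernel with a function holomorphic off a short arc of the complement
(see \cite[Chapter 20]{Rudin}). Methods of this kind are classical in mean
approximation, and \cite{Sinanjan,Hedberg65,Hedberg68} are the closest
predecessors in this respect. We use an explicit square root, the inverse of
the Joukowski map, where Mergelyan's lemma uses a Riemann map. It enters the
kernel as a holomorphic factor equal to $1$ on the diagonal, a device familiar
from Jones's formula \cite{Jones}. The use of Jensen's inequality comes from the
standard proof that $e^{-\varphi}$ is integrable when the Riesz mass is less
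than $2$ (see \cite[Section 4.4]{Hormander}, \cite[Section 2]{WF}). We claim
none of these devices as new. The point of this note is that the last one
gives condition $(A_1)$ and not just integrability, so that the
Cauchy--Schwarz inequality can replace the Donnelly--Fefferman estimate.

Section 2 contains the proofs of Proposition \ref{prop:main} and Theorem
\ref{th:main}. Corollary \ref{cor:multi} is deduced in Section 3.

\section{Proof of Theorem \ref{th:main}}

We use three textbook facts.

\begin{enumerate}
\item[(a)] (Riesz decomposition, \cite[Theorem 3.7.9]{Ransford}.) If $\varphi$
is subharmonic near the closure of a bounded domain $\Omega$, then
$\varphi(z)=\int\log|z-a|\,d\mu(a)+h(z)$ near $\overline\Omega$, where $\mu$ is
a finite positive measure with compact support and $h$ is harmonic.
\item[(b)] (Cauchy transform, \cite[Theorem 1.2.2]{Hormander}.) If
$g\in C_c^\infty(\C)$, then
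$u(z)=\frac1\pi\int\frac{g(\zeta)}{z-\zeta}\,d\lambda_\zeta$ is smooth and
$\partial u/\partial\bar z=g$.
\item[(c)] (Runge's theorem, \cite[Theorem 13.7]{Rudin}.) If $K$ is compact and
$\C\setminus K$ is connected, then every function holomorphic near $K$ is a
uniform limit on $K$ of polynomials.
\end{enumerate}

We begin by removing the large atoms of $\mu$. With $\Omega,\varphi,\mu,h$ as
in (a), the integer $m(a)=\lfloor\mu(\{a\})/2\rfloor$ vanishes for all but
finitely many $a$. Let $\nu$ be obtained from $\mu$ by subtracting the mass
$2m(a)$ at each $a$. Then $\nu\ge0$, and $\nu(\{a\})<2$ for all $a$. Put
\begin{equation}\label{eq:w}
Q(z)=\prod_a(z-a)^{m(a)},\qquad
w(z)=\exp\Big(-\int\log|z-a|\,d\nu(a)\Big).
\end{equation}
On $\Omega$, the weight $w$ is finite almost everywhere and has a positive
lower bound, $h$ is bounded, and $|Q|^2e^{-\varphi}=e^{-h}w$ almost everywhere.
If $f\in H^2(\Omega,e^{-\varphi})$, the meromorphic function $f/Q$ is therefore
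square integrable for $w\,d\lambda$, hence for $d\lambda$, and so it has no
poles in $\Omega$. Consequently
\begin{equation}\label{eq:iso}
g\mapsto Qg\quad\text{maps }H^2(\Omega,w)\text{ continuously onto }
H^2(\Omega,e^{-\varphi}).
\end{equation}

\begin{lemma}\label{le:weight}
The weight $w$ in \eqref{eq:w} satisfies condition $(A_1)$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $d$ be the diameter of $\Omega$ and let $\zeta\in\Omega$. As
$\Omega\subset D(\zeta,d)$, it suffices to prove \eqref{eq:A1} for $s\le d$;
integrability then follows by choosing $\zeta$ with $w(\zeta)<\infty$. Since
all atoms of $\nu$ are less than $2$, we can cover $\overline\Omega$ by
finitely many discs $B=D(b,r)$, independent of $\zeta$ and $s$, with
$\nu(D(b,2r))<2$. For each of them, choose $\alpha\in(0,2)$ and a probability
measure $\sigma$ such that $\nu|_{D(b,2r)}\le\alpha\sigma$, and put
$M=(1+d/r)^{\nu(\C)}$.

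Let $z\in B\cap D(\zeta,s)$ with $w(z)<\infty$. We have
$|\zeta-a|\le|z-a|+s$ for all $a$, and $|z-a|\ge r$ for $a\notin D(b,2r)$.
These two inequalities and Jensen's inequality give, in turn,
\begin{align*}
w(z)&\le w(\zeta)\exp\int\log\Big(1+\frac{s}{|z-a|}\Big)d\nu(a)\\
&\le Mw(\zeta)\exp\int\alpha\log\Big(1+\frac{s}{|z-a|}\Big)d\sigma(a)\\
&\le Mw(\zeta)\int\Big(1+\frac{s}{|z-a|}\Big)^{\alpha}d\sigma(a).
\end{align*}
For every $a$, separating $|z-a|\ge s$ from $|z-a|<s$, we find
$$
\int_{D(\zeta,s)}\Big(1+\frac{s}{|z-a|}\Big)^{\alpha}d\lambda_z
\le4\pi s^2+4\int_{|t|<s}\frac{s^\alpha}{|t|^\alpha}\,d\lambda_t
=\Big(4+\frac{8}{2-\alpha}\Big)\pi s^2 .
$$
By Fubini's theorem,
$\int_{B\cap D(\zeta,s)}w\,d\lambda\le
M\big(4+\frac8{2-\alpha}\big)\pi s^2w(\zeta)$. Summing over the discs $B$
gives \eqref{eq:A1}.
\end{proof}

The second lemma provides the factor that makes the Cauchy kernel decay.

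\begin{lemma}\label{le:root}
Let $\gamma\subset\overline{D(x,\delta)}$ be a polygonal path from $x$ to a
point $y$ with $|y-x|=\delta$. There is a zero-free holomorphic function $G$ on
$\C\setminus\gamma$ such that
\begin{equation}\label{eq:G}
\left|\frac{G(\zeta)}{G(z)}\right|\le\frac{108\,\delta}{\delta+|z-\zeta|}
\qquad\text{for }\zeta\in D(x,\delta)\setminus\gamma,\ z\in\C\setminus\gamma .
\end{equation}
\end{lemma}

\begin{proof}
The function $q(z)=\exp\big(\frac12\int_\gamma\frac{dt}{t-z}\big)$ is
holomorphic on $\C\setminus\gamma$, tends to $1$ at infinity, and satisfies
$q^2=(z-y)/(z-x)$. Set
$$
G=(z-x)(1+q)^2,\qquad G^*=(z-x)(1-q)^2,\qquad\text{so that}\quad GG^*=(y-x)^2 .
$$
For $|z-x|\le\delta$, both $|G|$ and $|G^*|$ are at most
$2|z-x|+2|z-y|\le6\delta$. Their product is $\delta^2$, so
$\delta/6\le|G|\le6\delta$ there. On the connected set $|z-x|>\delta$ we have
$|q^2-1|<1$, so $\operatorname{Re}q$ does not vanish and is thus positive.
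Hence $|G|\ge|z-x|$ there. For $\zeta$ and $z$ as in \eqref{eq:G}, it follows
that $|G(\zeta)|\le6\delta$ and
$\delta+|z-\zeta|\le3\max\{\delta,|z-x|\}\le18\,|G(z)|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $f\in H^2(\Omega,w)$. Take $\delta>0$ so small that each of the domains
making up $U$ has diameter greater than $2\delta$, and put
$$
S_\delta=\{z\in\Omega:\dist(z,\partial\Omega)<\delta\}.
$$
Mollifying the characteristic function of $\Omega\setminus S_{\delta/2}$ at
scale $\delta/4$ gives $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$,
$\chi=1$ near $\Omega\setminus S_\delta$, and
$|\partial\chi/\partial\bar z|\le C_0/\delta$, where $C_0$ is an absolute
constant. We extend $\chi f$ by zero to $\C$ and set
$v=\partial(\chi f)/\partial\bar z=f\,\partial\chi/\partial\bar z
\in C_c^\infty(S_\delta)$.

Because $\partial\Omega\subset\overline U$, the support of $v$ is covered by
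finitely many discs $D(x_j,\delta)$ with $x_j\in U$. By a partition of unity,
$v=\sum v_j$ with $v_j\in C_c^\infty(\Omega\cap D(x_j,\delta))$ and
$\sum|v_j|=|v|$. By the choice of $\delta$, some polygonal path in $U$ starts
at $x_j$ and leaves $D(x_j,\delta)$. Stop it when it first reaches the boundary
circle, call the result $\gamma_j$, and let $G_j$ be given by Lemma
\ref{le:root}. The open set $V=\C\setminus\bigcup\gamma_j$ contains
$\C\setminus U$, which contains $\overline\Omega$. Define
$$
u(z)=\sum_j\frac{1}{\pi\,G_j(z)^2}\int_\Omega
\frac{G_j(\zeta)^2\,v_j(\zeta)}{z-\zeta}\,d\lambda_\zeta,\qquad z\in V .
$$
By (b), $\partial u/\partial\bar z=\sum v_j=v$ on $V$. Thus $F=\chi f-u$ is
holomorphic on $V$.

It remains to estimate $u$. By \eqref{eq:G} and $|v|\le C_0|f|/\delta$, there
is an absolute constant $C$ such that
\begin{equation}\label{eq:u}
|u(z)|\le C\int_{S_\delta}k(z-\zeta)\,|f(\zeta)|\,d\lambda_\zeta,
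\qquad k(t):=\frac{\delta}{2\pi|t|\,(\delta+|t|)^2}.
\end{equation}
Note that $\int_\C k\,d\lambda=\int_0^\infty\delta(\delta+r)^{-2}dr=1$. For
$\zeta\in\Omega$ and $\tau>0$, the set $D_\tau=\{z:k(z-\zeta)>\tau\}$ is a disc
centered at $\zeta$, so \eqref{eq:A1} gives
\begin{align}
\int_\Omega k(z-\zeta)\,w(z)\,d\lambda_z
&=\int_0^\infty\!\int_{\Omega\cap D_\tau}w\,d\lambda\,d\tau\notag\\
&\le Aw(\zeta)\int_0^\infty\lambda(D_\tau)\,d\tau=Aw(\zeta).\label{eq:kw}
\end{align}
Apply the Cauchy--Schwarz inequality to \eqref{eq:u}, using
$\int k\,d\lambda=1$, and then Fubini's theorem and \eqref{eq:kw}:
$$
\|u\|_w^2\le C^2\int_\Omega\int_{S_\delta}
k(z-\zeta)\,|f(\zeta)|^2\,w(z)\,d\lambda_\zeta\,d\lambda_z
\le C^2A\int_{S_\delta}|f|^2w\,d\lambda .
$$
Since $f-F=(1-\chi)f+u$ on $\Omega$, we conclude that
$$
\|f-F\|_w^2\le2(1+C^2A)\int_{S_\delta}|f|^2w\,d\lambda .
$$
As $\delta\downarrow0$ the sets $S_\delta$ decrease to the empty set, so the
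right-hand side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $U$ be an unbounded domain with $\partial U=\partial\Omega$. It is
connected, unbounded and does not meet $\partial\Omega$, so it does not meet
$\Omega$. Its boundary is bounded, so it contains the exterior of a large disc.
Thus $K=\C\setminus U$ is a compact set with connected complement, and
$\Omega\subset K$.

Take $Q$ and $w$ from \eqref{eq:w}. By Lemma \ref{le:weight} and Proposition
\ref{prop:main}, the functions holomorphic near $K$ are dense in
$H^2(\Omega,w)$. By (c) and the integrability of $w$, so are the polynomials.
By \eqref{eq:iso}, the polynomial multiples of $Q$ belong to
$H^2(\Omega,e^{-\varphi})$ and are dense in it.
\end{proof}

\begin{remark}
The function $F$ constructed above does not depend on the weight. With
H\"older's inequality in place of the Cauchy--Schwarz inequality, the same
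construction proves Proposition \ref{prop:main} for the holomorphic functions
in $L^p(\Omega,w\,d\lambda)$, $1\le p<\infty$.
\end{remark}

\section{Proof of Corollary \ref{cor:multi}}

\begin{proof}[Proof of Corollary \ref{cor:multi}]
For each $j$ there is a domain $U_j$ with $U_j\cap\Omega_j=\emptyset$ and
$\partial\Omega_j\subset\overline{U_j}$. For $j=0$ this was shown in the proof
of Theorem \ref{th:main}. For $j\ge1$, take such a domain for the inverted copy
of $\Omega_j$, delete the origin if necessary, and invert back. Since
$\partial\Omega\subset\bigcup\partial\Omega_j$, the set $U=\bigcup U_j$
satisfies the hypotheses of Proposition \ref{prop:main}. By Lemma
\ref{le:weight}, the functions holomorphic near $\overline\Omega$ are then
dense in $H^2(\Omega,w)$, with $w$ as in \eqref{eq:w}. Multiplication by $Q$
and \eqref{eq:iso} finish the proof.
\end{proof}

\end{document}
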